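\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\E}{\dot{\mathsf E}}
\newcommand{\Hm}{\dot H^{-1/4}}
\newcommand{\NT}{\widetilde N}
\newcommand{\1}{\mathbf 1}
\newcommand{\Np}{$(\mathrm N_p)^L$}
\newcommand{\Nq}{$(\mathrm N_q)^L$}
\newcommand{\Dp}{$(\mathrm D_{p'})^{L^*}$}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Localization for parabolic Neumann problems]{A short proof of localization and interpolation for parabolic $L^p$ Neumann problems}
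\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization estimate of Dindo\v{s}, Li and Pipher for solutions of $-\partial_tu+\divg(A\nabla u)=0$ with zero Neumann data in a Lipschitz cylinder. By the Hahn--Banach theorem, such a solution is locally the Neumann potential of a bounded function. That potential can be estimated directly from the solvability hypotheses and the maximum principle. No tent spaces or auxiliary solvability conditions are needed. We also give a brief proof of the resulting extrapolation theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the localization theorem of Dindo\v{s}, Li and Pipher \cite{DLP} for the parabolic Neumann problem. Near a piece of the boundary that carries no Neumann data, this theorem controls the nontangential maximal function of $\nabla u$ by the local energy of $u$. It is the step that allows one to pass from solvability in $L^p$ to solvability for smaller exponents.

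To fix the setting, let $\om=\OO\times\R$. The base $\OO\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain or an unbounded one, that is, the region above a Lipschitz graph. We consider
\begin{equation}\label{eq.L}
L=-\partial_t+\divg(A\nabla\,\cdot),\qquad L^*=\partial_t+\divg(A^T\nabla\,\cdot),
\end{equation}
where $A=A(X,t)$ is a real measurable matrix, not necessarily symmetric. The only condition on it is that, for some $\lambda,\Lambda>0$ and almost everywhere in $\om$,
\begin{equation}\label{eq.ell}
A e\cdot e\ge\lambda|e|^2\quad(e\in\R^n),\qquad |A|\le\Lambda .
\end{equation}

For elliptic operators, Kenig and Pipher \cite{KP93} derived localization from the solvability of the Neumann and Regularity problems. Feneuil and Li \cite{FL} replaced the Regularity problem by the adjoint Dirichlet problem, and Mourgoglou and Tolsa \cite{MT} proved a related lemma in chord-arc domains. The Neumann problem for the heat equation was treated by Brown \cite{B}. For the operators \eqref{eq.L}, the following result is the main theorem of \cite{DLP}. The notation is explained in Section~\ref{S2}.

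\begin{theorem}\label{thm.loc}
Let $\OO$ be a bounded or unbounded Lipschitz domain, let $1<p<\infty$, and assume \Np\ and \Dp\ in $\om=\OO\times\R$. Let $J_r$ be a backward parabolic cube of any size $r>0$, centered on $\pom$. If $Lu=0$ weakly in $J_{2r}\cap\om$, with zero Neumann data on $J_{2r}\cap\pom$, then
\begin{equation}\label{eq.loc}
\|\NT(|\nabla u|\1_{J_r})\|_{L^p(\pom)}\le Cr^{(n+1)/p}\Big(\fint_{J_{2r}\cap\om}|\nabla u|^2\Big)^{1/2}.
\end{equation}
\end{theorem}

\begin{remark}[Strategy of the proof]
Multiplying $u$ by a cutoff $\eta$ creates the source term $\divg(uA\nabla\eta)$, which has no decay at the boundary. To deal with it, the proof in \cite{DLP}, following \cite{FL}, establishes in turn the solvability of four Poisson problems with data in tent spaces. It uses tent space duality, Ulmer's estimates for the Poisson--Dirichlet problem, a limiting construction of the conormal derivative, and a chaining argument over Whitney cubes.

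We replace the source instead. Lemma~\ref{lem.source} produces a \emph{bounded} function whose Neumann potential has the same gradient as $u$ in a smaller cube. Lemma~\ref{lem.potential} estimates the potential of a bounded function. These two lemmas contain the whole argument, and none of the tools just listed is needed.

Several ingredients are borrowed. Pairing $\eta u$ with an adjoint solution, and estimating the latter where $\eta$ is not constant, comes from \cite{FL,DLP}. So does the splitting of a Neumann potential into a Dirichlet potential and a solution with $L^p$ Neumann data. Our barrier is the elementary half of the comparison between the Green function and harmonic or parabolic measure \cite{CFMS,FGS}. Its use together with a maximal function goes back to \cite{KP93}; see also \cite{MPT}. The Hahn--Banach step resembles the duality proof of Runge approximation \cite{Lax}. To our knowledge, the reduction of localization to bounded sources is new.
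\end{remark}

We also reprove the application of Theorem~\ref{thm.loc} given in \cite{DLP}.

\begin{theorem}\label{thm.ext}
Let $\OO$ be the region above a Lipschitz graph. If \Np\ and \Dp\ hold in $\OO\times\R$ for some $1<p<\infty$, then \Nq\ holds for every $1<q<p$.
\end{theorem}

The decay estimate behind this theorem is obtained here by testing against one adjoint solution, in place of the fundamental solution bounds used in \cite{B,DLP}. The version of Theorem~\ref{thm.ext} for a bounded base is due to Dindo\v{s} and Liu \cite{DL} and is not discussed here. For a class of operators whose Neumann problem is solvable, see \cite{DLP2}.

\section{Definitions}\label{S2}

Constants depend only on $n,\lambda,\Lambda$, the exponents, the Lipschitz character of $\OO$, and the constants in \Np\ and \Dp. None of these changes under translations and parabolic dilations.

\begin{definition}
For $P=(X,t)$ let $Q'_r(X)=X+(-r,r)^n$ and
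\[
Q_r(P)=Q_r'(X)\times(t-r^2,t+r^2),\qquad J_r(P)=Q_r'(X)\times(t-r^2,t).
\]
We write $kQ_r(P)=Q_{kr}(P)$ and $\delta(P)=\dist(X,\partial\OO)$. For $\xi\in\pom$ we put $\om_r(\xi)=Q_r(\xi)\cap\om$ and $\Delta_r(\xi)=Q_r(\xi)\cap\pom$.
\end{definition}

Unless another center is named, cubes are centered at the origin, which is then assumed to lie on $\pom$. The measure $\sigma$ on $\pom$ is surface measure on $\partial\OO$ times $dt$. It is doubling, and $\sigma(\Delta_r(\xi))\le Cr^{n+1}$.

We fix $\kappa\ge1$ and $r_0\le\diam\OO$ with the following property. For $x\in\partial\OO$ and $\rho<r_0$ there is a domain $U$, uniformly bi-Lipschitz equivalent to a cube of side $\rho$, with
\begin{equation}\label{eq.U}
Q'_\rho(x)\cap\OO\subset U\subset Q'_{\kappa\rho}(x)\cap\OO .
\end{equation}
Here $r_0\approx\diam\OO$ if $\OO$ is bounded, and $r_0=\infty$ otherwise.

\subsection{Nontangential maximal functions}
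Let $\|(X,t)\|=(|X|^2+|t|)^{1/2}$ and
\[
\Gamma(\xi)=\{P\in\om:\|P-\xi\|<2\delta(P)\},\qquad B_P=Q_{\delta(P)/(8\sqrt n)}(P).
\]
If $P\in\Gamma(\xi)$, then $4B_P\subset\om_{3\delta(P)}(\xi)$ and $\delta\approx\delta(P)$ on $4B_P$. Set
\[
N(w)(\xi)=\sup_{\Gamma(\xi)}|w|,\qquad
\NT(w)(\xi)=\sup_{P\in\Gamma(\xi)}\Big(\fint_{B_P}|w|^2\Big)^{1/2}.
\]
As is well known, other apertures and other sizes of the Whitney cubes $B_P$ give comparable $L^p$ norms.

\subsection{Weak and energy solutions}
Let $V\subset\R^{n+1}$ be open. We call $u$ a \emph{Neumann solution of $Lu=h$ in $V$} if $u$ and $\nabla u$ are square integrable on $V'\cap\om$ for every $V'\Subset V$, and
\[
\iint_\om\big(A\nabla u\cdot\nabla\phi-u\,\partial_t\phi+h\phi\big)=0\qquad\text{for all }\phi\in C_c^\infty(V).
\]
In other words, $u$ is a weak solution in $V\cap\om$ with zero Neumann data on $V\cap\pom$. The same terminology applies to $L^*$.

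The energy space $\E$ consists of the functions $v\in L^2_{\rm loc}(\overline\om)$ for which $\|v\|_{\E}^2=\|\nabla v\|_2^2+\|D_t^{1/2}v\|_2^2$ is finite, where
\[
\|D_t^{1/2}v\|_2^2=c\int_\OO\int_\R\int_\R\frac{|v(X,t)-v(X,s)|^2}{|t-s|^2}\,ds\,dt\,dX .
\]
Note that $\E$ contains the constants. The quotient $\E/\R$ is a Hilbert space in which $C_c^\infty(\R^{n+1})$ is dense. Let $\E_0$ be the space of $v\in\E$ with zero trace. The last formula and the spatial Poincar\'e inequalities give, for $\xi\in\pom$ and $\rho>0$,
\begin{align}
\inf_{c\in\R}\|v-c\|_{L^2(\om_\rho(\xi))}&\le C\rho\|v\|_{\E} &&(v\in\E),\label{eq.P1}\\
\|v\|_{L^2(\om_\rho(\xi))}&\le C\rho\|\nabla v\|_2 &&(v\in\E_0).\label{eq.P2}
\end{align}

With $H_t$ the Hilbert transform in time, normalized by $\partial_t=D_t^{1/2}H_tD_t^{1/2}$, define
\[
a(u,v)=\iint_\om\big(A\nabla u\cdot\nabla v+H_tD_t^{1/2}u\;D_t^{1/2}v\big).
\]
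Thus $a(u,\cdot)$ represents $-Lu$ and $a(\cdot,v)$ represents $-L^*v$. The time part of $a$ is antisymmetric, so $a(v,v)\ge\lambda\|\nabla v\|_2^2$. Moreover, $a(v,v+\varepsilon H_tv)\ge c\|v\|_{\E}^2$ for a small fixed $\varepsilon>0$. The Lax--Milgram lemma therefore gives the following well-posedness statement \cite{Kap,AEN}. \emph{If $\ell$ is a bounded functional on $\E/\R$, then each of the equations $a(u,\cdot)=\ell$ and $a(\cdot,v)=\ell$ has a unique solution in $\E/\R$, of norm at most $C\|\ell\|$. The same is true in $\E_0$.}

We use two instances of this repeatedly. For $f\in C_c^\infty(\R^{n+1})$, the adjoint solution with Dirichlet datum $f|_{\pom}$ is the function $v_f$ determined by
\[
v_f-f\in\E_0,\qquad a(\phi,v_f)=0\quad\text{for all }\phi\in\E_0 .
\]
If $h\in L^\infty(\om)$ has bounded support and $\iint_\om h=0$, its \emph{Neumann potential} is the function $z\in\E$, unique up to a constant, such that
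\[
a(z,\phi)=\iint_\om h\phi\quad\text{for all }\phi\in\E .
\]
The right side is a bounded functional on $\E/\R$ by \eqref{eq.P1}.

\subsection{The $L^p$ boundary value problems}
Let $\dot H^{1/4}$ be the trace space of $\E/\R$ and $\Hm$ its dual. We use the usual notions of solvability for energy solutions; see \cite{DLP,DL}.

\begin{definition}
\Dp\ holds if, for every $f\in\dot H^{1/4}\cap L^{p'}(\pom)$, the energy solution of $L^*v=0$ with trace $f$ satisfies $\|N(v)\|_{L^{p'}(\pom)}\le C\|f\|_{L^{p'}(\pom)}$.
\end{definition}

We need this only for the solutions $v_f$ above.

\begin{definition}
\Np\ holds if $\|\NT(\nabla u)\|_{L^p(\pom)}\le C\|g\|_{L^p(\pom)}$ whenever $u\in\E$ and $g\in L^p(\pom)$ satisfy
\begin{equation}\label{eq.neu}
a(u,\phi)=\int_{\pom}g\phi\,d\sigma\qquad\text{for all }\phi\in C_c^\infty(\R^{n+1}).
\end{equation}
\end{definition}

Identity \eqref{eq.neu} says precisely that $g\in\Hm$ and that $u$ is the energy solution with Neumann datum $g$.

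\section{Basic estimates}

The first lemma collects the classical Caccioppoli and De Giorgi--Nash--Moser estimates; see \cite{Mos,Aro} and \cite[Chapter III]{LSU}. The Neumann statements reduce to the interior ones by even reflection across a Lipschitz graph and a covering by small cubes. Part (ii) holds at every scale because $|Q_\rho(\xi)\setminus\om|\ge c|Q_\rho(\xi)|$ for all $\rho$.

\begin{lemma}\label{lem.DGNM}
There is $\alpha\in(0,1)$ such that the following hold for $\xi\in\pom$, $\rho>0$ and $0<\varepsilon\le1/2$.
\begin{enumerate}[\rm(i)]
\item Let $Q=Q_\rho(P)$ with $P\in\overline\om$ and $\rho\le\diam\OO$. If $u$ is a Neumann solution of $Lu=h$ or $L^*u=h$ in $2Q$, then
\[
\sup_{Q\cap\om}|u|+\rho\Big(\fint_{Q\cap\om}|\nabla u|^2\Big)^{1/2}\le C\fint_{2Q\cap\om}|u|+C\rho^2\|h\|_{L^\infty(2Q\cap\om)} .
\]
\item If $v\in\E$ solves $L^*v=0$ in $\om$ and has zero trace on $\Delta_\rho(\xi)$, then
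\[
\sup_{\om_{\varepsilon\rho}(\xi)}|v|\le C\varepsilon^\alpha\sup_{\om_\rho(\xi)}|v| .
\]
\item If $\OO$ is a graph domain and $v$ is a Neumann solution of $L^*v=0$ in $Q_\rho(\xi)$, then
\[
\osc_{\om_{\varepsilon\rho}(\xi)}v\le C\varepsilon^\alpha\fint_{\om_\rho(\xi)}|v| .
\]
\end{enumerate}
\end{lemma}

Next is the maximum principle in the energy class.

\begin{lemma}\label{lem.max}
Let $\psi\in\E$ have nonpositive trace, so that $\psi^+\in\E_0$. If $a(\psi^+,\psi)\le0$, then $\psi\le0$. In particular, $0\le f\le1$ implies $0\le v_f\le1$.
\end{lemma}

\begin{proof}
The time part of $a(\psi^+,\psi)$ is zero. When $\psi$ is a constant plus a test function, it equals $\frac12\iint\partial_t\big((\psi^+)^2\big)=0$. In general, take such functions $\psi_j\to\psi$ in $\E$ and in $L^2_{\rm loc}(\overline\om)$. Since $\|\psi_j^+\|_{\E}\le\|\psi_j\|_{\E}$, we have $\psi_j^+\to\psi^+$ weakly, and the identity passes to the limit. Hence $\lambda\|\nabla\psi^+\|_2^2\le a(\psi^+,\psi)\le0$, and $\psi^+=0$ by \eqref{eq.P2}. For the last assertion take $\psi=-v_f$ and $\psi=v_f-1$.
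\end{proof}

The last lemma lets us work in full cubes in place of backward ones. Its proof begins with the standard Poincar\'e inequality for solutions (compare \cite{Str}).

\begin{lemma}\label{lem.forward}
Suppose $r_0>4$ and let $K=4\kappa$. Let $u$ be a Neumann solution of $Lu=0$ in $J_K$ with $\|\nabla u\|_{L^2(J_K\cap\om)}\le1$. Then there is a Neumann solution $\tilde u$ of $L\tilde u=0$ in $Q_3$ such that
\[
\nabla\tilde u=\nabla u\ \text{ in }J_3\cap\om,\qquad\|\tilde u\|_{L^2(\om_3)}+\|\nabla\tilde u\|_{L^2(\om_3)}\le C .
\]
\end{lemma}

\begin{proof}
Take $U$ from \eqref{eq.U} with $\rho=4$, and $\zeta\in C_c^\infty(U)$ with $\int\zeta=1$ and $|\zeta|+|\nabla\zeta|\le C$. The function $m(t)=\int u(\cdot,t)\zeta$ satisfies
\[
\|u(\cdot,t)-m(t)\|_{L^2(U)}\le C\|\nabla u(\cdot,t)\|_{L^2(U)},\qquad m'(t)=-\int_U A\nabla u\cdot\nabla\zeta .
\]
So, after subtracting a constant, $\|u\|_{L^2(J_4\cap\om)}\le C$.

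Let $\chi\in C_c^\infty(Q_4')$ equal $1$ on $Q_3'$, and write $H=W^{1,2}(\OO)$. Then $\chi u$ is bounded in $L^2(-16,0;H)$, and by the equation $\partial_t(\chi u)$ is bounded in $L^2(-16,0;H^*)$. By Lions' theory \cite[Chapters 1 and 3]{LM}, $\chi u$ has a value at $t=0$ of $L^2(\OO)$ norm at most $C$, and the Cauchy--Neumann problem in $\OO\times(0,9)$ with this initial value has a solution bounded in $L^2(0,9;H)$. Let $\tilde u$ be that solution for $t>0$, and $u$ for $t<0$. The two pieces agree at $t=0$ on $Q_3'\cap\OO$, so $\tilde u$ is a Neumann solution in $Q_3$.
\end{proof}

\section{Proof of Theorem~\ref{thm.loc}}

In the next two lemmas we assume $r_0>4$. The first one uses no solvability hypothesis.

\begin{lemma}\label{lem.source}
Let $u$ be a Neumann solution of $Lu=0$ in $Q_3$ with $\|u\|_{L^2(\om_3)}+\|\nabla u\|_{L^2(\om_3)}\le1$. Then there is $h$ with $|h|\le C\1_{\om_4}$ and $\iint_\om h=0$ whose Neumann potential $z$ satisfies $\nabla z=\nabla u$ in $\om_1$.
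\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(Q_3)$ equal $1$ on $Q_2$, and put $w=\eta u$. With $H=W^{1,2}(\OO)$, we have $w\in L^2(\R;H)$ and $\partial_tw\in L^2(\R;H^*)$, so $w\in\E$ by Plancherel's theorem. Testing the equation for $u$ with $\eta\phi$ gives
\begin{equation}\label{eq.cut}
a(w,\phi)=\iint_{\om_3\setminus Q_2}\big(u\,\partial_t\eta-A\nabla u\cdot\nabla\eta\big)\phi+uA\nabla\eta\cdot\nabla\phi
\end{equation}
for test functions $\phi$. The right side vanishes for $\phi=1$, as one sees by testing with $\eta$. By \eqref{eq.P1} and density, \eqref{eq.cut} holds for all $\phi\in\E$.

Let $\mathcal V$ be the space of all $v\in\E$ that are Neumann solutions of $L^*v=0$ in the complement of $\overline{Q_1}$. Cover $\om_3\setminus Q_2$ by boundedly many cubes $Q_{1/4}(P)$ centered in that set. Their doubles lie in $Q_4\setminus\overline{Q_1}$, so Lemma~\ref{lem.DGNM}(i) and \eqref{eq.cut} give
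\[
|a(w,v)|\le C\big(\|v\|_{L^2(\om_3\setminus Q_2)}+\|\nabla v\|_{L^2(\om_3\setminus Q_2)}\big)\le C\|v\|_{L^1(\om_4)}\qquad(v\in\mathcal V).
\]
By the Hahn--Banach theorem there is $h$ with $|h|\le C\1_{\om_4}$ such that
\[
a(w,v)=\iint_\om hv\qquad(v\in\mathcal V).
\]
Taking $v=1$ shows that $\iint_\om h=0$. If $z$ is the Neumann potential of $h$, then $a(w-z,v)=0$ for all $v\in\mathcal V$. Now choose $v\in\E$ with
\[
a(\phi,v)=\iint_{\om_1}\nabla\phi\cdot\nabla(w-z)\qquad(\phi\in\E).
\]
This $v$ belongs to $\mathcal V$. Taking $\phi=w-z$ gives $\iint_{\om_1}|\nabla(w-z)|^2=0$, and $w=u$ in $\om_1$.
\end{proof}

\begin{lemma}\label{lem.potential}
Assume \Np\ and \Dp. If $|h|\le\1_{\om_4}$ and $\iint_\om h=0$, then the Neumann potential $z$ of $h$ satisfies $\|\NT(\nabla z)\|_{L^p(\pom)}\le C$.
\end{lemma}

\begin{proof}
Each $P\in\om$ lies in $\Gamma(\xi)$ for a set of $\xi$ of measure comparable to $\delta(P)^{n+1}$, and $\iint_{\Gamma(\xi)\cap\om_4}\delta^{-n-1}\le C\1_{\Delta_C}(\xi)$. Hence Fubini's theorem, H\"older's inequality and \Dp\ give
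\begin{equation}\label{eq.D}
\iint_{\om_4}|v_f|\le C\int_{\Delta_C}N(v_f)\,d\sigma\le C\|f\|_{L^{p'}(\pom)}\qquad(f\in C_c^\infty(\R^{n+1})).
\end{equation}
Let $y\in\E_0$ solve $a(y,\phi)=\iint_\om h\phi$ for all $\phi\in\E_0$. We estimate $z-y$ and $y$ separately.

\smallskip
\noindent\emph{The function $z-y$.} The functional $a(z-y,\cdot)$ vanishes on $\E_0$, and $a(y,v_f)=0$. Therefore
\[
a(z-y,f)=a(z-y,v_f)=\iint_\om hv_f .
\]
By \eqref{eq.D}, the right side equals $\int_{\pom}gf\,d\sigma$ for some $g$ with $\|g\|_{L^p}\le C$. Thus $z-y$ satisfies \eqref{eq.neu}, and \Np\ gives $\|\NT(\nabla(z-y))\|_{L^p}\le C$.

\smallskip
\noindent\emph{The function $y$.} By \eqref{eq.D} again, there is $k$ with $\|k\|_{L^p(\pom)}\le C$ and
\[
\iint_{\om_4}v_f=\int_{\pom}kf\,d\sigma\qquad(f\in C_c^\infty(\R^{n+1})).
\]
Let $M$ be the Hardy--Littlewood maximal operator on $\pom$. Fix $\xi\in\pom$ and $P\in\Gamma(\xi)$, and write $d=\delta(P)$, $B=B_P$. We claim that
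\begin{equation}\label{eq.y}
\fint_{2B}|y|\le Cd\,Mk(\xi).
\end{equation}

Let $\gamma\in\E_0$ solve $a(\phi,\gamma)=\iint_{2B}\phi\,\sgn y$ for all $\phi\in\E_0$. Taking $\phi=\gamma$ and using \eqref{eq.P2} twice, we get $\|\nabla\gamma\|_2\le Cd|B|^{1/2}$ and then $\|\gamma\|_{L^2(4B)}\le Cd^2|B|^{1/2}$. By Lemma~\ref{lem.DGNM}(i), $|\gamma|\le C_1d^2$ on $2B$.

Choose $f\in C_c^\infty(Q_{2Rd}(\xi))$ with $0\le f\le1$ and $f=1$ on $Q_{Rd}(\xi)$. Then $0\le v_f\le1$. For a large fixed $R$, Lemma~\ref{lem.DGNM}(ii) applied to $1-v_f$ gives $v_f\ge\frac12$ on $\om_{3d}(\xi)\supset2B$. So each of the functions $\psi=\pm\gamma-2C_1d^2v_f$ is nonpositive on $2B$ and on $\pom$, and
\[
a(\psi^+,\psi)=\pm\iint_{2B}\psi^+\sgn y=0 .
\]
By Lemma~\ref{lem.max}, $|\gamma|\le2C_1d^2v_f$ in all of $\om$. Consequently
\[
\iint_{2B}|y|=a(y,\gamma)=\iint_\om h\gamma\le Cd^2\iint_{\om_4}v_f=Cd^2\int_{\pom}kf\,d\sigma\le Cd^{n+3}Mk(\xi),
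\]
which is \eqref{eq.y}.

Lemma~\ref{lem.DGNM}(i) now yields
\[
\Big(\fint_B|\nabla y|^2\Big)^{1/2}\le CMk(\xi)+Cd\|h\|_{L^\infty(2B)} .
\]
The last term vanishes unless $2B$ meets $\om_4$, in which case $d\le C$ and $\xi\in\Delta_C$. Hence $\NT(\nabla y)\le CMk+C\1_{\Delta_C}$, and the maximal theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.loc}]
Lemmas~\ref{lem.forward}, \ref{lem.source} and \ref{lem.potential}, applied in this order and rescaled, show the following. If $\xi\in\pom$, $4\rho<r_0$, and $u$ is a Neumann solution of $Lu=0$ in $J_{K\rho}(\xi)$, then
\begin{equation}\label{eq.small}
\|\NT(|\nabla u|\1_{J_\rho(\xi)})\|_{L^p(\pom)}\le C\rho^{(n+1)/p}\Big(\rho^{-n-2}\iint_{J_{K\rho}(\xi)\cap\om}|\nabla u|^2\Big)^{1/2}.
\end{equation}
It remains to replace $K$ by $2$ and to remove the restriction on the scale. Translate so that $J_r$ is centered at the origin. Put $S^2=\fint_{J_{2r}\cap\om}|\nabla u|^2$, which we may assume finite, and $D=\diam\OO$.

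Suppose first that $r\le2D$; this is no restriction for a graph domain. Let $\rho=\varepsilon r$, with $\varepsilon>0$ a constant so small that $4\rho<r_0$ and $(K+1)\rho<r$. The part of $J_r\cap\om$ where $\delta<\rho/2$ is covered by boundedly many cubes $J_\rho(\xi_j)$ with $\xi_j\in\pom$ and $J_{K\rho}(\xi_j)\subset J_{2r}$. We apply \eqref{eq.small} to each of them. If $B_P$ meets the rest of $J_r\cap\om$, then $\delta(P)\approx r$. So that part contributes at most $CS\1_{\Delta_{Cr}}$ to $\NT(|\nabla u|\1_{J_r})$. This proves \eqref{eq.loc}.

Finally let $r>2D$, so that $J_{2r}\cap\om=\OO\times(-4r^2,0)$. For almost every $s\in(-4r^2,-2r^2)$, the energy and Poincar\'e inequalities give
\[
2\lambda\int_s^0\!\!\int_\OO|\nabla u|^2\le\inf_c\int_\OO|u(\cdot,s)-c|^2\le CD^2\int_\OO|\nabla u(\cdot,s)|^2 .
\]
Averaging in $s$, we get $\iint_{\OO\times(-2r^2,0)}|\nabla u|^2\le CD^{n+2}S^2$. Up to a null set, $J_r\cap\om$ is covered by the cubes $J^j=J_D(0,-jD^2)$, $0\le j<r^2/D^2$. By the previous case, $\|\NT(|\nabla u|\1_{J^j})\|_{L^p}\le CD^{(n+1)/p}S$. These maximal functions have supports of bounded overlap, since $\delta\le D$. Hence the left side of \eqref{eq.loc} is at most $C(r/D)^{2/p}D^{(n+1)/p}S\le Cr^{(n+1)/p}S$.
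\end{proof}

\section{Proof of Theorem~\ref{thm.ext}}

Now $\OO$ is a graph domain. Project $\pom$ onto $\R^{n-1}\times\R$ and absorb the Jacobian into the data. Then $\|g\|_{\Hm}^2\approx\iint|\hat g(\omega,\tau)|^2(|\omega|+|\tau|^{1/2})^{-1}\,d\omega\,d\tau$; see \cite{AEN}. The weight is locally integrable, so $\mathcal D=L^1\cap L^\infty(\pom)$ is contained in $\Hm$. Moreover, $\mathcal D$ is dense in $L^q\cap\Hm$ for $1<q<\infty$. To see this, first truncate the Littlewood--Paley decomposition of $g$, and then multiply by large dilates of a Schwartz function that has compact spectrum and equals $1$ at the origin.

For $g\in\Hm$ let $u_g$ be the energy solution with Neumann datum $g$, and put $Tg=\NT(\nabla u_g)$. The operator $T$ is sublinear, and \Np\ says that it is bounded in the $L^p$ norm.

\begin{lemma}\label{lem.H}
There is $C_0$ such that, if $b\in\mathcal D$ is supported in $\Delta_r(\xi_0)$ and $\int b\,d\sigma=0$, then
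\[
\int_{\pom\setminus\Delta_{C_0r}(\xi_0)}Tb\,d\sigma\le C\|b\|_{L^1(\pom)} .
\]
\end{lemma}

\begin{proof}
We may take $\xi_0=0$, $r=1$ and $\|b\|_{L^1}=1$. Write $u=u_b$. Since $b$ has bounded support and integral zero, $a(u,v)=\int bv\,d\sigma$ for every $v\in\E$.

For $\rho\ge2$ let $G=\1_{\om\setminus Q_\rho}\nabla u$, and let $v\in\E$ solve $a(\phi,v)=\iint_\om G\cdot\nabla\phi$ for all $\phi\in\E$. Then $\|v\|_{\E}\le C\|G\|_2$, and $v$ is a Neumann solution of $L^*v=0$ in $Q_\rho$. By Lemma~\ref{lem.DGNM}(iii) and \eqref{eq.P1},
\[
\|G\|_2^2=\int_{\pom}bv\,d\sigma\le\osc_{\om_1}v\le C\rho^{-\alpha}\inf_c\fint_{\om_\rho}|v-c|\le C\rho^{-\alpha-n/2}\|G\|_2 .
\]
Thus
\begin{equation}\label{eq.decay}
\Big(\rho^{-n-2}\iint_{\om\setminus Q_\rho}|\nabla u|^2\Big)^{1/2}\le C\rho^{-n-1-\alpha}\qquad(\rho\ge2).
\end{equation}

Fix a small constant $\varepsilon>0$, put $C_0=2/\varepsilon$, and let $\rho\ge C_0$. The cubes $B_P$ with $P\in\Gamma(\xi)$ and $\xi\in\Delta_{2\rho}\setminus\Delta_\rho$ all avoid $Q_{\varepsilon\rho}$. By \eqref{eq.decay}, those with $\delta(P)\ge\varepsilon\rho$ contribute at most $C\rho^{-n-1-\alpha}$ to $Tb(\xi)$. The others are covered by boundedly many cubes $J_{\rho/8}(\xi_j)$, $\xi_j\in\pom$, such that $J_{\rho/4}(\xi_j)$ avoids $Q_{\varepsilon\rho}$. Applying Theorem~\ref{thm.loc} to these cubes, followed by \eqref{eq.decay} and H\"older's inequality, we obtain
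\[
\int_{\Delta_{2\rho}\setminus\Delta_\rho}Tb\,d\sigma\le C\rho^{-\alpha}.
\]
Sum over $\rho=2^jC_0$, $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ext}]
This is now the usual Calder\'on--Zygmund argument \cite[Chapter I]{Ste}. Given $g\in\mathcal D$ and $\beta>0$, write $g=g_0+\sum_jb_j$, where $|g_0|\le C\beta$ and $\sum_j\|b_j\|_1\le C\|g\|_1$. Each $b_j$ has integral zero and is supported in some $\Delta_{r_j}(\xi_j)$, with $\sum_jr_j^{n+1}\le C\|g\|_1/\beta$. The series converges in $L^p$, so $Tg\le Tg_0+\sum_jTb_j$ almost everywhere. By \Np\ and Lemma~\ref{lem.H},
\[
\sigma\{Tg>\beta\}\le C\beta^{-p}\|g_0\|_p^p+\sum_j\sigma(\Delta_{C_0r_j}(\xi_j))+\frac C\beta\sum_j\|b_j\|_1\le\frac C\beta\|g\|_1 .
\]
Marcinkiewicz interpolation gives $\|Tg\|_q\le C\|g\|_q$ for $g\in\mathcal D$ and $1<q<p$. For $g\in L^q\cap\Hm$, take $g_j\in\mathcal D$ converging to $g$ in both norms. Then $\nabla u_{g_j}\to\nabla u_g$ in $L^2(\om)$, so $Tg\le\liminf_jTg_j$. Fatou's lemma gives \Nq.
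\end{proof}

\begin{remark}
The Hardy space estimate of \cite{DLP} also follows. If $b$ is as in Lemma~\ref{lem.H} and $|b|\le r^{-n-1}$, then H\"older's inequality and \Np\ bound the integral of $Tb$ over $\Delta_{C_0r}(\xi_0)$. Hence $\|\NT(\nabla u_b)\|_{L^1(\pom)}\le C$.
\end{remark}

\end{document}
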